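\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rank}{rank}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand*{\gen}[1]{\langle#1\rangle}
\newcommand*{\dCay}{\overrightarrow{\Cay}}
\newcommand*{\A}{\mathcal A}
\newcommand*{\Z}{\mathbf Z}
\newcommand*{\F}{\mathbf F}
\usepackage[colorlinks]{hyperref}
\title{Cayley graphs with few automorphisms\\ and few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $C$ such that every infinite group $G$ of finite rank $d$, neither abelian nor generalized dicyclic, has a Cayley graph on at most $d+C$ generators whose automorphism group is $G$. The previous general bound was of order $d^6$. For a finite group that has a Cayley graph with automorphism group $G$, we prove that $d+\log_2d+C$ generators suffice. Both bounds are optimal up to the value of $C$, and both hold for directed Cayley graphs as well.
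\end{abstract}

\section{Introduction}
Let us first fix the vocabulary. Graphs and digraphs are simple and carry no labels. The \emph{rank} of a group is the least size of a generating set. A non-abelian group is \emph{generalized dicyclic} if it has an abelian subgroup $A$ of index $2$ and an element of order $4$ outside $A$ that acts on $A$ by inversion.

Let $T\subseteq G\setminus\{1\}$ generate a group $G$. We do not assume that $T$ is symmetric, and we write $T^\pm=T\cup T^{-1}$. The \emph{Cayley graph} $\Cay(G,T)$ has vertex set $G$ and edges $\{g,gt\}$ for $t\in T$, so its valency is $\abs{T^\pm}$. It is a \emph{graphical regular representation} (GRR) if its only automorphisms are the left translations. Abelian groups of exponent greater than $2$ and generalized dicyclic groups have no GRR, and Watkins \cite{Watkins} conjectured that only finitely many other groups have none. This is now a theorem. The subject of this paper is the number of generators that a GRR requires. It is at least $\rank(G)$, and our main result says that for infinite groups this trivial bound is right up to an additive constant.

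\begin{theorem}\label{thm:infinite}
There is a constant $C$ such that every infinite finitely generated group $G$, neither abelian nor generalized dicyclic, has a GRR $\Cay(G,T)$ with
\[\abs T\le\rank(G)+C.\]
\end{theorem}

The valency is then at most $2\rank(G)+2C$, whereas every Cayley graph of a group without involutions has valency at least $2\rank(G)$. For finite groups the answer is different.

\begin{theorem}\label{thm:finite}
There is a constant $C$ such that every finite group $G$ of rank $d\ge1$ that admits a GRR admits a GRR $\Cay(G,T)$ with
\[\abs T\le d+\log_2d+C.\]
For $d\ge5$, the group $(\Z/2\Z)^d$ admits GRRs, and all of them have $\abs T\ge d+\log_2d$.
\end{theorem}

Here is what was known. The finite groups admitting a GRR were determined in the 1970s by Imrich, Watkins, Nowitz, Hetzel and Godsil, see \cite{Godsil}. Outside the two families above there are thirteen exceptions, all of order at most $32$. Leemann and de la Salle \cite{LS1} constructed a GRR with at most $32d^6$ generators for every group of rank $d$ outside these families that has an element of order at least $(2d)^{36}$. They obtained $18d^2+84d$ generators if moreover the group has no element of order $4$, or no non-trivial abelian characteristic subgroup. In \cite{LS2} they treated all infinite finitely generated groups, again with $O(d^6)$ generators. Sutherland \cite{Suth} recently proved Watkins's conjecture for all infinite groups, using graphs of infinite valency. (His paper also mentions an announcement by Leemann on countable groups and small generating sets, which we have not seen.) Very small valencies are known for special families such as finite simple groups, see \cite{VX,Xia}. We are not aware of an earlier general bound that is linear in $d$.

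The \emph{Cayley digraph} $\dCay(G,T)$ has arcs $(g,gt)$ for $t\in T$. It is a \emph{digraphical regular representation} (DRR) if its only automorphisms are the left translations. Babai \cite{Babai78,Babai80} showed that all groups have a DRR, apart from five groups of order at most $16$. The methods of \cite{LS1,LS2} give out-valency $O(d^2)$ for infinite groups of rank $d$. Our proofs cover this setting too.

\begin{theorem}\label{thm:directed}
There is a constant $C$ such that every infinite group of finite rank $d$ has a DRR of out-valency at most $d+C$, and every finite group of rank $d\ge1$ that admits a DRR admits one of out-valency at most $d+\log_2d+C$. Every DRR of $(\Z/2\Z)^d$ has out-valency at least $d+\log_2d$.
\end{theorem}

Following \cite{LS1}, we distinguish the recovery of the \emph{colour} $\{s,s^{-1}\}$ of an edge from the recovery of its orientation. In \cite{ST,LS1,LS2} colours are recovered by counting triangles, which costs new generators for every colour. We use long relations instead. If $X$ is a generating set of least size and $y$ is the product of a subset $I\subseteq X$, then every word representing $y$ involves every element of $I$. Hence the single element $y$ picks out the whole of $I$, and about $\log_2d$ such elements separate all the colours. In an infinite group we remove the logarithm, by a method that depends on whether a just-infinite quotient is virtually abelian or not.

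These arguments assume that boundedly many elements, the \emph{marks}, can be recognized in the graph. To justify this we put the marks in a subgroup $H$ of bounded rank, take a GRR of $H$ from the earlier results, and make its edges recognizable by triangles. Extending a GRR from a subgroup is a classical device \cite{Godsil}, which is also central to \cite{Suth}.

We do not determine the best value of $C$. Free groups show that $C\ge1$ in Theorem~\ref{thm:infinite}. Our value is very large, and it depends on the solution of the restricted Burnside problem through Proposition~\ref{prop:known}.

Section~\ref{sec:def} states the technical results and deduces the three theorems from them. Orientations are treated in Section~\ref{sec:orient} and colours in Section~\ref{sec:colour}. Section~\ref{sec:infinite} is devoted to infinite groups, and Section~\ref{sec:unmark} removes the marks.

\section{Definitions and results}\label{sec:def}
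\subsection{Fixed elements and invariant sets}
Throughout, $\A$ denotes a group of permutations of $G$ containing the left translations, and $\A_1$ is the stabilizer of $1$. We write $g\sim h$ if $g$ and $h$ lie in the same $\A_1$-orbit. A subset of $G$ is \emph{invariant} if it is a union of orbits. An element $g$ is \emph{fixed} if $\{g\}$ is invariant, and a set is \emph{fixed} if all its elements are. Thus $G$ is fixed exactly when $\A$ consists of translations. The next lemma is the basic observation of Schur's method \cite[Chapter~IV]{Wielandt}.

\begin{lemma}\label{lem:transport}
If $g_1\cdots g_n=1$ and $g_i\sim h$, then there are $h_l\sim g_l$ with $h_i=h$ and $h_1\cdots h_n=1$.
\end{lemma}
\begin{proof}
After a cyclic permutation, $i=1$. Take $\varphi\in\A_1$ with $\varphi(g_1)=h$, and put $w_l=g_1\cdots g_l$ and $h_l=\varphi(w_{l-1})^{-1}\varphi(w_l)$. Then $h_l$ is the image of $g_l$ under $g\mapsto\varphi(w_{l-1})^{-1}\varphi(w_{l-1}g)$, which belongs to $\A_1$.
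\end{proof}

In particular $g\sim h$ implies $g^{-1}\sim h^{-1}$, and the fixed elements form a subgroup. In any equality $y=g_1\cdots g_n$ we may therefore replace one of $y,g_1,\dots,g_n$ by a prescribed equivalent element, and all the others by suitable equivalent elements. We call this \emph{transporting} the equality.

\subsection{Bases}
A \emph{basis} of a finitely generated group $G$ is a generating set $X$ with $\abs X=\rank(G)$. Its elements are called \emph{letters}. A letter $x$ \emph{occurs} in a word at each position carrying $x$ or $x^{-1}$. If $x$ occurs exactly once in a word $w$, then replacing $x$ by $w$ gives another basis, and so $w\notin\gen{X\setminus\{x\}}$. This remark will be used constantly.

A sequence $(g_1,\dots,g_m)$ is \emph{unrewritable} if the equality $g_{\sigma(1)}^{\varepsilon_1}\cdots g_{\sigma(m)}^{\varepsilon_m}=g_1\cdots g_m$, for a permutation $\sigma$ and signs $\varepsilon_i$, forces $\sigma=\mathrm{id}$ and $\varepsilon_1=\dots=\varepsilon_m=1$.

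\begin{lemma}\label{lem:subset}
Let $X$ be a basis with $X^\pm$ invariant, let $x_1,\dots,x_m$ be distinct letters and let $y=x_1\cdots x_m$. If $\{y\}^\pm$ is invariant, so is $\{x_1,\dots,x_m\}^\pm$. If $y$ is fixed and $(x_1,\dots,x_m)$ is unrewritable, then every $x_i$ is fixed.
\end{lemma}
\begin{proof}
Let $x_i\sim h$. Transporting gives a word of length $m$ in $X^\pm$ that represents $y^{\pm1}$ and has $h$ in position $i$. Each of $x_1,\dots,x_m$ must occur in it, so each occurs once and no other letter occurs. Both assertions follow.
\end{proof}

\subsection{Main technical results}
\begin{definition}
Let $S$ and $V$ be finite subsets of $G$ with $\gen{S,V}=G$. The pair $(S,V)$ is \emph{rigid} if $G$ is fixed for every $\A$ for which $S^\pm$ is invariant and $V$ is fixed. It is \emph{admissible} if $\abs V\le15$ and every subset of $S$ of size at most $256$ lies in a set $F\subseteq G$ with $\abs F\le\rank(G)$ and $\gen{F,V}=G$.
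\end{definition}

The elements of $V$ are the marks of the introduction. The second condition of admissibility is automatic when $\abs S\le\rank(G)$.

\begin{theorem}\label{thm:pairs}
Every group of sufficiently large finite rank $d$ has a rigid admissible pair $(S,V)$ with $\abs S\le d+\lceil\log_2d\rceil$.
\end{theorem}

\begin{theorem}\label{thm:pairsinf}
Every infinite group of sufficiently large finite rank $d$ has a rigid admissible pair $(S,V)$ with $\abs S\le d$.
\end{theorem}

\begin{theorem}\label{thm:unmark}
There is a constant $C_0$ with the following property. Let $(S,V)$ be a rigid admissible pair in a group $G$ of sufficiently large rank. Then $G$ has a DRR with at most $\abs S+C_0$ generators. If $G$ admits a GRR, then it admits one with at most $\abs S+C_0$ generators.
\end{theorem}

Here ``sufficiently large'' means larger than an absolute constant. These theorems are proved in Sections~\ref{sec:colour}, \ref{sec:infinite} and~\ref{sec:unmark} respectively. For groups of bounded rank we rely on the following consequence of earlier work.

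\begin{proposition}\label{prop:known}
For every $r\ge1$ there is $\gamma(r)$ such that every group of rank at most $r$ that admits a GRR (respectively a DRR) admits one with at most $\gamma(r)$ generators.
\end{proposition}
\begin{proof}
For groups with an element of order at least $(5r)^{36}$, possibly infinite, the two corollaries in \cite[Section~2.4]{LS1} give $O(r^6)$ and $O(r^2)$ generators respectively.

In a group that is not virtually abelian, every finite generating set $S$ lies in a symmetric set $\tilde S$ of size at most $2\abs S(\abs S+14)$ such that $\{s\}^\pm$ is invariant under the automorphism group of $\Cay(G,\tilde S)$ for each $s\in S$ \cite[Proposition~3.2]{LS2}. Keeping one element from each inverse pair of $\tilde S$ gives a DRR. If $S$ consists of the non-trivial elements of length at most $3$ with respect to a basis, then $\Cay(G,\tilde S)$ is a GRR by \cite[Theorem~3.1]{LS2}.

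The remaining groups are finite, with rank and exponent bounded in terms of $r$. By the solution of the restricted Burnside problem \cite{Zel1,Zel2} there are finitely many of them.
\end{proof}

\subsection{Proof of Theorems \ref{thm:infinite}, \ref{thm:finite} and \ref{thm:directed}}
The groups in Theorem~\ref{thm:infinite} admit a GRR by \cite{LS2}, and infinite groups admit a DRR by \cite{Babai78}. When the rank exceeds an absolute constant $d_0$, all the upper bounds follow from Theorems~\ref{thm:pairs}, \ref{thm:pairsinf} and~\ref{thm:unmark}. For smaller rank they follow from Proposition~\ref{prop:known}. So we may take $C=\max\{C_0+1,\gamma(d_0)\}$.

The group $(\Z/2\Z)^d$ has a GRR for $d\ge5$ by the classification of the finite case. If $\Cay(G,T)$ is a GRR, then $\dCay(G,T)$ is a DRR. The lower bounds are thus the case $p=2$, $P=\{1\}$ of the next statement.

\begin{proposition}\label{prop:lower}
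Let $P$ be a finite $p$-group and let $G=P\times(\Z/p\Z)^n$ have rank $d\geq1$. If $\dCay(G,T)$ is a DRR, then $\abs T\ge d+\log_p(d/\abs P)$.
\end{proposition}
\begin{proof}
Write $T=\{t_1,\dots,t_{d+k}\}$. These elements define a surjection from $\F_p^{d+k}$ onto the Frattini quotient $\F_p^d$ of $G$, whose kernel $R$ has dimension $k$. Suppose that $d>\abs Pp^k$. Then there are $i\ne j$ such that $t_i$ and $t_j$ have the same component in $P$, and the $i$th and $j$th coordinate forms agree on $R$. The difference of these forms induces a homomorphism $\lambda\colon G\to\F_p$ that takes the value $1$ at $t_i$, $-1$ at $t_j$ and $0$ on the rest of $T$. The element $z=t_i^{-1}t_j$ is central of order $p$. So $g\mapsto gz^{\lambda(g)}$ is an endomorphism of $G$ that exchanges $t_i$ and $t_j$ and fixes the other generators. It is a non-trivial automorphism of $\dCay(G,T)$ fixing $1$, a contradiction.
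\end{proof}

For $P$ non-abelian of order $27$ and $n\ge1$, this gives groups whose GRRs all have valency at least $2d+2\log_3d-6$. So the valency needed for finite groups of rank $d$ is $2d+\Theta(\log d)$ in the worst case. For the valency, unlike the number of generators, we do not determine the coefficient of the logarithm.

\section{Recovering the orientations}\label{sec:orient}
In this section the colours are assumed to be known, and we show that four marks determine all the orientations. We say that an element $s$ is \emph{ambiguous over} a subgroup $K$ if $s$ has order $4$, $s^2\in K$, and $s^2$ commutes with every $k\in K$ such that $sks^{-1}\in K$.

\begin{lemma}\label{lem:chain}
Let $K_0\le G$, let $s_1,\dots,s_n\in G$ and put $K_j=\gen{K_0,s_1,\dots,s_j}$. Suppose that no $s_j$ is ambiguous over $K_{j-1}$. Then there is $y\in G$ such that $K_n$ is fixed whenever $K_0$ and $y$ are fixed and each $\{s_j\}^\pm$ is invariant.
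\end{lemma}
\begin{proof}
Let $J=\{j\mid s_j^2\notin K_{j-1}\}$ and $y=\prod_{j\in J}s_j$, in increasing order. If some $s_j$ with $j\in J$ is not fixed, transporting gives $y=\prod_{j\in J}s_j^{\varepsilon_j}$ with some sign equal to $-1$. For the last $j$ with $\varepsilon_j=-1$ we get $as_j=a's_j^{-1}$ with $a,a'\in K_{j-1}$, contradicting $j\in J$.

We now show by induction that $K_j$ is fixed. Suppose that $K_{j-1}$ is fixed and $s=s_j$ is not. Then $s\sim s^{-1}\ne s$ and $s^2\in K_{j-1}$. Transporting $s^2=s\cdot s$ gives $s^2=s^{-1}s^{\pm1}$, so $s$ has order $4$. If $k$ and $sks^{-1}$ lie in $K_{j-1}$, transporting gives $sks^{-1}=s^{-1}ks^{\pm1}$. The last sign is $+$ because $s^2\ne1$, so $s^2$ commutes with $k$. Hence $s$ is ambiguous over $K_{j-1}$, a contradiction.
\end{proof}

The \emph{weight} of a finite family of cosets in a group $H$ is the sum of the reciprocals of the indices of the corresponding subgroups, with $1/\infty=0$. We say that a subset has weight less than (or at most) $\varepsilon$ if it is covered by such a family. By B.~H.~Neumann's lemma \cite{Neumann}, a family covering $H$ has weight at least $1$. Consequently no proper subgroup contains the complement of a set of weight less than $1/2$. Below, ``of class $2$'' means nilpotent of class at most $2$.

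\begin{lemma}\label{lem:unambiguous}
Let $H\le K\le G$ with $H$ not of class $2$, let $x\in G$, and let $E\subseteq H$ have weight less than $1/4$. Then $xh$ is not ambiguous over $K$ for some $h\in H\setminus E$.
\end{lemma}
\begin{proof}
Suppose otherwise. Replacing $x$ by $xh_0$ and $E$ by $h_0^{-1}E$ for some $h_0\in H\setminus E$, we may assume that $1\notin E$. The identity
\begin{equation}\label{eq:conj}
xhx^{-1}=(xh)^2h^{-1}x^{-2}
\end{equation}
shows that $xhx^{-1}\in K$ for $h\in H\setminus E$, hence for all $h\in H$. By ambiguity, $(xh)^2$ lies in $Z=C_G(H)$ for all $h\in H\setminus E$. By \eqref{eq:conj} again, $h\mapsto xhx^{-1}Z$ is a homomorphism from $H$ to $HZ/Z\cong H/Z(H)$ that agrees with inversion outside $E$. So if $h\in H\setminus E$, then $h$ commutes modulo $Z(H)$ with every element of $H$ outside $E\cup h^{-1}E$, hence with all of $H$. As $H\setminus E$ generates $H$, the group $H/Z(H)$ is abelian, a contradiction.
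\end{proof}

\begin{proposition}\label{prop:orient}
Every finitely generated group $G$ has a basis $X$ and a subset $V_0$ with $\abs{V_0}\le4$ such that $G$ is fixed whenever $V_0$ is fixed and $\{x\}^\pm$ is invariant for each $x\in X$.
\end{proposition}
\begin{proof}
We start from any basis and distinguish three cases.

\paragraph{Case 1} The group $G$ is not of class $2$. Then there are letters $a,b,c$, not necessarily distinct, with $[[a,b],c]\ne1$. Put $K_0=\gen{a,b,c}$. By Lemma~\ref{lem:unambiguous} we can multiply the other letters, one after another, by elements of $K_0$ so that Lemma~\ref{lem:chain} applies to them. Take $V_0=\{a,b,c,y\}$.

\paragraph{Case 2} The group $G$ is of class $2$ and there are letters $a,b$ with $a^4\ne1$ or $[a^2,b]\ne1$. We argue as in Case 1 with $K_0=\gen{a,b}$. It suffices to show that $x$, $xa$ and $xb$ cannot all be ambiguous over a subgroup $K\supseteq K_0$. If they were, then $xK_0x^{-1}\subseteq K$ by \eqref{eq:conj}, so $x^2$ and $(xa)^2$ would centralize $K_0$. We have $(xa)^2=x^2a^2c$ with $c=[a,x]$ central, and $c^2=[a,x^2]=1$. Hence $[a^2,b]=1$ and $1=(xa)^4=a^4$, a contradiction.

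\paragraph{Case 3} The group $G$ is of class $2$ and $a^4=[a^2,b]=1$ for all letters $a,b$. Then also $[a,b]^2=1$. So $G$ is a finite $2$-group whose Frattini subgroup $\Phi$ is central and elementary abelian, say of dimension $m$. Squaring induces a quadratic map $q\colon W=G/\Phi\to\Phi$ whose values span $\Phi$. Every basis of the vector space $W$ lifts to a basis of $G$.

Let $U$ be the span of the zeros of $q$. A complement of $U$ contains no non-trivial zero, so it has dimension at most $2m$ by the Chevalley--Warning theorem. Choose a basis of $U$ consisting of zeros. To extend it, observe that if $W'\le W$ has codimension at least $2$ and $\Phi'<\Phi$ is a proper subspace, then some $w\notin W'$ has $q(w)\notin\Phi'$. Indeed, let $\lambda\ne0$ be a linear form vanishing on $\Phi'$. The non-zero quadratic function $\lambda\circ q$ takes the value $1$ on at least a quarter of $W$, while $W'\setminus\{0\}$ is less than a quarter of $W$.

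We can therefore complete the basis with two batches of at most $m$ vectors each, whose $q$-values are linearly independent within each batch, and at most one further vector. Lift this basis to $G$. Let $V_0$ consist of the products of the two batches and the possible further letter. The lifts of zeros are involutions, so they are fixed. Inverting some letters of a batch multiplies its product by the product of their squares, which is not $1$. By Lemma~\ref{lem:transport}, the letters of both batches are fixed.
\end{proof}

\section{Recovering the colours}\label{sec:colour}
We now prove Theorem~\ref{thm:pairs}. The letters will be separated by $k=\lceil\log_2d\rceil$ products. These are too numerous to be marks, so we add them to $S$ and recognize them all with one mark.

Let $X$ and $V_0$ be given by Proposition~\ref{prop:orient}, and assume that $d\ge257k$. Select distinct letters $p_{j,i}$ and $q_j$, for $1\le j\le k$ and $0\le i<256$. Number the other letters by distinct integers in $[0,2^k)$. Let $I_j$ consist of
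\begin{itemize}
\item the $256$ letters $p_{j,i}$,
\item the letters $q_1,\dots,q_j$,
\item the numbered letters whose $j$th binary digit is $1$.
\end{itemize}
Let $y_j$ be the product of the elements of $I_j$ in some order. Put $Y=\{y_1,\dots,y_k\}$ and $S=X\cup Y$. We obtain $V$ by adding eleven elements to $V_0$: the element $u=y_1\cdots y_k$, the product of all the $q_j$, the product of all the $p_{j,i}$, and, for $1\le b\le8$, the product of those $p_{j,i}$ for which the $b$th binary digit of $i$ is $1$.

The pair $(S,V)$ is admissible. Indeed, let $F\subseteq S$ have at most $256$ elements. For each $y_j\in F$ some $p_{j,i}$ is not in $F$, and exchanging these letters for the corresponding $y_j$ gives a basis containing $F$.

Suppose now that $S^\pm$ is invariant and $V$ is fixed. Each $p_{j,i}$ occurs exactly once in $u$, so $u\notin\gen{X\setminus\{p_{j,i}\}}$. Hence a word in $S^\pm$ that represents $u$ involves, for each $j$, either $y_j$ or all the $256$ letters $p_{j,i}$. If its length is $k$, it is therefore a word in $Y^\pm$. Transporting $u=y_1\cdots y_k$ shows that $Y^\pm$ is invariant. So is its complement $X^\pm$ in $S^\pm$.

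By Lemma~\ref{lem:subset}, the symmetrizations of the ten sets of letters whose products we put in $V$ are invariant. Suppose that $y_j\sim y_l^{\pm1}$. Transporting the definition of $y_j$ gives a word for $y_l^{\pm1}$ in $X^\pm$ with exactly $j$ entries from $\{q_1,\dots,q_k\}^\pm$. As $q_1,\dots,q_l$ must occur, $l\le j$, and by symmetry $l=j$. Thus each $\{y_j\}^\pm$ is invariant, and so is each $I_j^\pm$ by Lemma~\ref{lem:subset}.

The sets $I_j$ and the ten other sets together separate any two letters. So $\{x\}^\pm$ is invariant for every $x\in X$, and $G$ is fixed by Proposition~\ref{prop:orient}. This proves Theorem~\ref{thm:pairs}.

\section{Rigid pairs in infinite groups}\label{sec:infinite}
The aim here is Theorem~\ref{thm:pairsinf}. Let $G$ be infinite of rank $d$. By Zorn's lemma $G$ has a \emph{just-infinite} quotient $Q$, that is, an infinite quotient in which every non-trivial normal subgroup has finite index.

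\subsection{Virtually abelian quotients}
Assume that $Q$ is virtually abelian. Then $Q$, and hence $G$, acts by affine isometries on a Euclidean space, with some $t\in G$ acting as the translation by a vector $\tau\ne0$. Let $\rho(g)$ denote the linear part of $g$.

Take a basis and a maximal sequence $x_1,\dots,x_m$ of distinct letters such that the vectors $\tau_i=\rho(w_i)\tau$, where $w_i=x_1\cdots x_i$ and $0\le i\le m$, satisfy $\tau_i\neq\pm\tau_j$ for $i\ne j$. For any other letter $x$ there is $i$ with $\rho(w_mx)\tau=\pm\tau_i$. Replacing $x$ by $w_i^{-1}w_mx$, we get $\rho(x)\tau=\pm\tau$. If the minus sign occurs, we set aside one such letter $x_*$ and multiply the others with a minus sign by $x_*$. The basis now consists of $x_1,\dots,x_m$, possibly $x_*$, and letters $x_{m+1},\dots,x_n$ with $\rho(x_j)\tau=\tau$.

For integers $a_1,\dots,a_n,b_1,\dots,b_m$ put
\[s_j=x_jt^{a_j},\qquad y=s_1t^{b_1}\cdots s_mt^{b_m},\qquad y'=s_{m+1}^{m+1}\cdots s_n^{n}.\]
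Let $S=\{s_1,\dots,s_n\}$, and let $V$ consist of $t$, $y$, $y'$ and possibly $x_*$. This is an admissible pair with $\abs S\le d$.

Consider a formal word in the symbols $s_j^{\pm1}$ and $t^{b_i}$. Its linear part does not depend on the parameters, and its translation part is an affine function of them. After a prefix $w$, a symbol $s_j$ contributes $\rho(ws_j)\tau$ to the coefficient of $a_j$, a symbol $s_j^{-1}$ contributes $-\rho(w)\tau$ to it, and $t^{b_i}$ contributes $\rho(w)\tau$ to the coefficient of $b_i$. We choose the parameters outside finitely many proper affine subspaces, so that two words of length at most $2d^2$ with the same value in $G$ have the same coefficients. In particular the $2n$ elements $s_j^{\pm1}$ are distinct, as $\rho(x_j)\tau\ne-\tau$ for all $j$.

Suppose that $S^\pm$ is invariant and $V$ is fixed. Transporting the definition of $y$ gives $y=s'_1t^{b_1}\cdots s'_mt^{b_m}$ with $s'_i\in S^\pm$. The coefficient of $b_i$ shows that $\rho(s'_1\cdots s'_i)\tau=\tau_i$. For $j\le m$ the coefficient of $a_j$ is $\tau_j\ne0$, so each of $s_1,\dots,s_m$ occurs, necessarily once. If $s_j$ occurs in position $i$, then $\tau_j=\tau_i$ or $\tau_j=-\tau_{i-1}$, according to the exponent. So $i=j$ and the exponent is $1$. Hence $s_1,\dots,s_m$ are fixed.

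Next let $L=\sum_{j=m+1}^nj$, and consider a word of length $L$ in $S^\pm$ representing $y'$. For $j>m$ the coefficient of $a_j$ is $j\tau$, and each occurrence of $s_j$ contributes a vector of norm $\lVert\tau\rVert$. So $s_j$ occurs at least $j$ times, hence exactly $j$ times, and $s_1,\dots,s_m$ do not occur. The linear parts of all prefixes then fix $\tau$, so all exponents are $1$.

For $s\in S^\pm$, let $N(s)$ count the pairs formed by a walk $(g_0,\dots,g_L)$ with steps in $S^\pm$ and $g_L=g_0y'$, and an index $l$ with $(g_{l-1},g_l)=(1,s)$. Since $\A$ permutes such walks, $N$ is constant on $\A_1$-orbits. On the other hand, $N(s)$ is the total number of entries equal to $s$ in the words of length $L$ representing $y'$. If there are $w\ge1$ such words, then $N(s_j)=jw$ for $j>m$, and $N$ vanishes on the rest of $S^\pm$. Hence $s_{m+1},\dots,s_n$ are fixed, and $(S,V)$ is rigid.

\subsection{The key lemmas}
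For the rest of this section $Q$ is not virtually abelian. Then $Q$ has no non-trivial virtually abelian normal subgroup. Moreover, every non-trivial element of $Q$ has a centralizer of infinite index. Otherwise the elements with finite conjugacy class would form a subgroup of finite index, and this finitely generated subgroup would have a centre of finite index.

Call a group \emph{$N$-wild} if it has no subgroup of index at most $N$ whose derived subgroup has order at most $2$. A group with an $N$-wild subgroup or quotient is $N$-wild. We prove three lemmas. The first fixes a somewhat wild subgroup with one mark. The second says that a fixed $N$-wild subgroup allows us to fix about $\sqrt N$ further letters with three marks. The third says that $O(\log^2N)$ letters suffice to generate an $N$-wild subgroup.

A \emph{multilinear word} in some elements is a non-empty word in which each of them occurs at most once. The first lemma is related to the theorem of Curzio, Longobardi, Maj and Robinson \cite{CLMR} that groups in which all long products can be permuted are finite-by-abelian-by-finite. The passage from equal squares to centralizers in its proof is a variant of an argument in \cite[Section~4]{LS2}.

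\begin{lemma}\label{lem:start}
If $d$ is sufficiently large, some basis of $G$ contains an unrewritable sequence of $m=\lfloor\sqrt{\log d}\rfloor$ letters. These letters generate an $\lfloor m/3\rfloor$-wild subgroup.
\end{lemma}
\begin{proof}
We begin with the second assertion. Suppose that $A$ is a subgroup of index at most $m/3$ with $\abs{A'}\le2$ in the group generated by the sequence. Four of the $m+1$ prefixes of the product lie in one left coset of $A$. So the product has three consecutive non-empty blocks $a_1,a_2,a_3\in A$. By unrewritability, $a_2$ commutes with neither $a_1$ nor $a_3$. As $A'$ is central in $A$, the product $a_1a_2a_3$ equals $a_3a_2a_1$ if $a_1$ and $a_3$ commute, and $a_2a_3a_1$ if they do not. This is a contradiction.

We construct the sequence by induction, and all computations take place in $Q$. Suppose that a basis contains $z_1,\dots,z_j$, with $j<m$, forming an unrewritable sequence in $Q$ whose multilinear words are all non-trivial in $Q$. Put $y=z_1\cdots z_j$. The sequence $(z_1,\dots,z_j,z)$ has the same two properties if $z$ satisfies none of the equations
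\[azb=1,\qquad zbz^{-1}=a^{-1}y\quad(b\ne1),\qquad zb^{-1}z=y^{-1}a,\]
where $a$ and $b$ are empty or multilinear words in $z_1,\dots,z_j$. There are at most $n=3(2m)^{2m}$ equations. The solutions of an equation of the first two kinds lie in a left coset of a subgroup of infinite index. The third kind has the form $zuz=v$.

If $B\le Q$ has infinite index and $r\ge1$, then some $r$ or fewer letters generate a subgroup $M$ with $\abs{M:M\cap B}>r$. Indeed, as long as the orbit of $B$ in $Q/B$ is finite, adding a suitable letter enlarges it. In particular, at most $n$ letters generate a subgroup containing distinct elements $f_0,\dots,f_n$.

We claim that to each equation and each pair $i<i'$ we can attach a subgroup $B$ of infinite index such that, for every $x\in Q$, the set
\begin{equation}\label{eq:both}
\{g\in Q\mid f_ixg\text{ and }f_{i'}xg\text{ both solve the equation}\}
\end{equation}
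lies in a left coset of $B$. This is clear for the first two kinds. For $zuz=v$, let $g$ and $g'$ belong to \eqref{eq:both}, and put $c=u^{-1}g^{-1}g'u$. For both $w=f_ixgu$ and $w=f_{i'}xgu$ we have $(wc)^2=vu=w^2$, so $wcw^{-1}=c^{-1}$. Hence $f_if_{i'}^{-1}$ commutes with $c$, and we can take $B=C_Q(uf_if_{i'}^{-1}u^{-1})$.

There are at most $n^3$ choices of an equation and a pair. So at most $n+n^6$ letters generate a subgroup $M$ that contains the $f_i$ and has $\abs{M:M\cap B}>n^3$ for all the attached subgroups $B$. Since $\log n=o(\log d)$, for large $d$ there is a letter $x$ different from these letters and from $z_1,\dots,z_j$. By Neumann's lemma, some $g\in M$ lies in none of the sets \eqref{eq:both}. Each equation is then solved by at most one of the $n+1$ elements $f_ixg$, so one of them solves no equation. We lift it to a word in which $x$ occurs once, call this word $z_{j+1}$, and exchange $x$ for it in the basis of $G$.
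\end{proof}

\begin{lemma}\label{lem:amplify}
Let $X_0$ and $X_1$ be disjoint subsets of a basis, with $\abs{X_1}\le n$. Suppose that $H=\gen{X_0}$ is $(17n)^2$-wild and not of class $2$. Then there are $X_1',V\subseteq G$ with $\abs{X_1'}=\abs{X_1}$, $\gen{H,X'_1}=\gen{H,X_1}$ and $\abs V\le3$ such that the following holds. If $H$ and $V$ are fixed and $X^\pm$ is invariant for some basis $X\supseteq X_0\cup X_1'$, then $X'_1$ is fixed.
\end{lemma}
\begin{proof}
Put $r=17n$. Take a maximal, possibly empty, sequence $x_1,\dots,x_m$ of distinct letters of $X_1$ such that
\begin{enumerate}
\item[(i)] the sequence is unrewritable;
\item[(ii)] every multilinear word $b$ in $x_1,\dots,x_m$ satisfies $\abs{K:C_K(b)}\ge r$, where $K=\gen{H,x_1,\dots,x_m}$.
\end{enumerate}
These letters will be fixed by the mark $y=x_1\cdots x_m$. The others will be distinguished by their relations with $K$, which is $r^2$-wild.

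\paragraph{The remaining letters}
Let $x$ be another letter of $X_1$, and let $D=\{k\in K\mid xkx^{-1}\in K\}$. We claim that one of the following holds:
\begin{enumerate}
\item[(a)] $D$ contains an element $b$ with $\abs{K:C_K(b)}\ge r$;
\item[(b)] $\abs{K:D}<r$;
\item[(c)] $xk_0x\in K$ for some $k_0\in K$.
\end{enumerate}
By maximality, $(x_1,\dots,x_m,x)$ violates (i) or (ii). In the first case there is a non-trivial rewriting $yx=ax^\varepsilon b$. If $\varepsilon=-1$, then $xb^{-1}x=y^{-1}a$, which gives (c). If $\varepsilon=1$, then the word $b$ is non-empty by (i), and $xbx^{-1}=a^{-1}y$, which gives (a). In the second case some multilinear word $w$ has fewer than $r$ conjugates in $\gen{K,x}$. By (ii) it involves $x$, so up to inversion $w=axb$ with $a,b\in K$. Then $D\supseteq bC_K(w)b^{-1}$, which gives (b). Note that each of (a), (b) and (c) is preserved when $x$ is replaced by an element of $xK$.

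\paragraph{An invariant}
For $s\in G$ put
\[R(s)=\{(k,k')\in K\times K\mid k'=sks^{-1}\text{ or }k'=sks\}.\]
We show that, for $x$ as above and any $s\in G$, the set $E=\{h\in K\mid R(xh)=R(s)\}$ has weight at most $2/r$ in $K$. We may assume that $E$ is non-empty and, after translating, that $R(s)=R(x)$. Write $\theta(k)=xkx^{-1}$ and $z=x^2$.

Suppose first that $z\in K\setminus\{1\}$. Then $z\in D$, and $R(x)$ consists of the pairs $(k,\theta(k))$ and $(k,\theta(k)z)$ with $k\in D$. Let $h\in E$. From $(1,z)\in R(xh)$ we get $(xh)^2=z$, so $h\in D$ by \eqref{eq:conj}. Comparing the pairs with first coordinate $k\in D$, and using $\theta(z)=z$, gives
\[\{hkh^{-1},hkh^{-1}z\}=\{k,kz\}.\]
If $z^2\ne1$, this forces $hkh^{-1}=k$, so $\gen E$ is abelian. If $z^2=1$, it shows that the elements of $E$ commute with $z$, and with each other modulo $z$. Either way the derived subgroup of $\gen E$ has order at most $2$, so $\abs{K:\gen E}>r^2$.

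Suppose now that $z\notin K\setminus\{1\}$. For $h\in E$ and $k\in D$, the pair $(h^{-1}kh,\theta(k))$ lies in $R(xh)=R(x)$. So $k$ equals $h^{-1}kh$ or $h^{-1}khz$, and the latter forces $z=1$. Thus $E\subseteq C_K(D)$. In case (a) this subgroup has index at least $r$. The same holds in case (b), because the abelian group $D\cap C_K(D)$ has index greater than $r^2$. Finally, assume (c) and $\abs{K:D}\ge r$. The set of first coordinates of $R(x)$ is $D\cup Dk_0$, and $h^{-1}k_0$ is a first coordinate of $R(xh)$. Hence $E\subseteq k_0D\cup D$, which has weight at most $2/r$.

\paragraph{Conclusion}
We replace the remaining letters $x$, one after another, by elements $s_j\in xK$. We require that $R(s_j)$ differ from $R(s_i)$ and $R(s_i^{-1})$ for all $i<j$. This excludes a subset of $K$ of weight at most $4n/r<1/4$. By Lemma~\ref{lem:unambiguous}, we can also require that $s_j$ not be ambiguous over $\gen{K,s_1,\dots,s_{j-1}}$. Let $X_1'$ consist of the $x_i$ and the $s_j$. Let $V$ consist of $y$, the product of the $s_j$, and the element that Lemma~\ref{lem:chain} provides for $K_0=K$ and the $s_j$.

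Suppose that $H$ and $V$ are fixed and $X^\pm$ is invariant. By Lemma~\ref{lem:subset}, $K$ is fixed and the set of all the $s_j^{\pm1}$ is invariant. Let $s\sim s'$ belong to this set, and let $(k,k')\in R(s)$. Transporting $k'=sks^{\pm1}$ gives $k'=s'ks''$ with $s''\in X^\pm$. The letter underlying $s'$ cannot occur just once in this relation, so $s''=s'^{\pm1}$. Thus $R(s)\subseteq R(s')$, and equality holds by symmetry. By our choices, each $\{s_j\}^\pm$ is invariant, and Lemma~\ref{lem:chain} shows that each $s_j$ is fixed.
\end{proof}

\begin{lemma}\label{lem:growth}
For every integer $n\ge1$, every basis of $G$ has a subset of size at most $31n^2$ that generates a $2^n$-wild subgroup.
\end{lemma}
\begin{proof}
Let $\nu(K)\in\{1,2,\dots,\infty\}$ be the least index of a normal abelian subgroup of a group $K$. If $K$ has an abelian subgroup of finite index $i$, then $\nu(K)\le i^2$. This is the Chermak--Delgado argument \cite{CD}, which we recall because $K$ may be infinite. Among the pairs $(D,D^*)$ of subgroups that centralize each other, call \emph{optimal} those that minimize $\abs{K:D}\abs{K:D^*}$. The minimum is at most $i^2$. The inequality
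\[\abs{K:D_1\cap D_2}\,\abs{K:\gen{D_1,D_2}}\le\abs{K:D_1}\,\abs{K:D_2}\]
shows that if $(D_1,D_1^*)$ and $(D_2,D_2^*)$ are optimal, then so are $(D_1\cap D_2,\gen{D_1^*,D_2^*})$ and $(\gen{D_1,D_2},D_1^*\cap D_2^*)$. In an optimal pair with $D$ of largest index, $D$ is therefore contained in all its conjugates and in $D^*$. So it is normal and abelian.

From now on we work in $Q$. Put $e=4n$. We first find at most $(e+1)(e+2)$ letters generating a subgroup with $\nu>2^e$. Suppose that there are none. Start with at most $e+1$ letters generating a subgroup with more than $2^e$ elements. As long as adding at most $e+1$ letters can at least double $\nu$, add them. This happens at most $e$ times. We reach a subgroup $K$, generated by at most $(e+1)^2$ letters, such that every $M$ obtained from it by adding at most $e+1$ letters satisfies $\nu(M)<2\nu(K)$ and $\nu(M)\le2^e$.

For such an $M$, let $A$ be a normal abelian subgroup of index $\nu(M)$. Then
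\[\abs{KA:A}=\abs{K:K\cap A}\ge\nu(K)>\tfrac12\abs{M:A},\]
so $M=KA$, and $K\cap A$ is normal in $M$. Thus the core $\bigcap_{g\in M}gKg^{-1}$ has index at most $2^e$ in $K$. Now start from $M=K$ and, while the core is not normal in $Q$, add to $M$ a letter that does not normalize it. Each step at least doubles the index of the core in $K$, so the process stops within $e$ steps. The final core is normal in $Q$, virtually abelian, and non-trivial because $\abs K>2^e$. This is a contradiction.

So let $K$ be generated by at most $(e+1)(e+2)$ letters, with $\nu(K)>N^4$ for $N=2^n$. It has no abelian subgroup of index at most $N^2$. If $K$ is not $N$-wild, it has a subgroup $B$ of index at most $N$ with $B'=\{1,z\}$ and $z\ne1$. Choose a letter $x$ that does not commute with $z$. Suppose that $A\le\gen{K,x}$ has index at most $N$ and $\abs{A'}\le2$. Then $A\cap B$ has index at most $N^2$ in $K$, so it is non-abelian and $A'=\{1,z\}$. The same applies to $xAx^{-1}$, so $x$ commutes with $z$, which is false. Hence $\gen{K,x}$ is $N$-wild. Finally, $(4n+1)(4n+2)+1\le31n^2$.
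\end{proof}

\subsection{End of the proof of Theorem \ref{thm:pairsinf}}
Take the basis given by Lemma~\ref{lem:start}. As $Q$ has trivial centre, there are letters $a,b,c$ with $[[a,b],c]\ne1$. Let $X_0$ consist of these and of the unrewritable sequence. Our first four marks are $a$, $b$, $c$ and the product of the sequence. The group $\gen{X_0}$ is not of class $2$, and it is $N_0$-wild for $N_0=\lfloor\sqrt{\log d}/3\rfloor$.

Suppose that $\gen{X_0}$ is $N$-wild with $N$ large. By Lemma~\ref{lem:growth}, at most $\sqrt N/17$ letters generate an $f(N)$-wild subgroup, where $f(N)=\exp(N^{1/5})$. Apply Lemma~\ref{lem:amplify} to the set $X_1$ of those that are not in $X_0$. Then replace $X_1$ by $X_1'$ in the basis, add $X_1'$ to $X_0$, and record the three new marks. Now $\gen{X_0}$ is $f(N)$-wild.

We do this twice. For large $d$ we have $f(f(N_0))=\exp(\exp(N_0^{1/5}/5))\ge(17d)^2$, so Lemma~\ref{lem:amplify} can be applied a third time, to all the remaining letters. Let $S$ be the final basis and $V$ the set of marks, so that $\abs V\le13$. A letter is never modified once it belongs to $X_0$. Therefore, if $S^\pm$ is invariant and $V$ is fixed, Lemma~\ref{lem:subset} and then the three applications of Lemma~\ref{lem:amplify} show that all the letters are fixed. The pair $(S,V)$ is thus rigid and admissible, and Theorem~\ref{thm:pairsinf} is proved.

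\section{From rigid pairs to Cayley graphs}\label{sec:unmark}
It remains to prove Theorem~\ref{thm:unmark}. We need to know that the obstruction to having a GRR is detected by subgroups of bounded rank. A countable subgroup is used for a similar purpose in \cite{Suth}. Note that every subgroup of a generalized dicyclic group is abelian or generalized dicyclic.

\begin{lemma}\label{lem:witness}
If every subgroup of $G$ of rank at most $4$ is abelian or generalized dicyclic, then so is $G$.
\end{lemma}
\begin{proof}
Suppose that $a,b\in G$ do not commute. In a generalized dicyclic group containing them, the elements outside the abelian subgroup of index $2$ have a common square, which is a central involution. Two of $a,b,ab$ are such elements. So this square is always the element $z$ that appears at least twice among $a^2,b^2,(ab)^2$. Considering the subgroups $\gen{a,b,g,g'}$, we see that $z$ is central in $G$ and that the elements $g$ with $g^2\ne z$ commute with each other. They generate a proper abelian normal subgroup $B$ containing $z$.

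Every $x\notin B$ satisfies $(xg)^2=x^2=z$ for $g\in B$, so it has order $4$ and inverts $B$. If $\abs{G:B}=2$ we are done. Otherwise $G/B$ is an elementary abelian $2$-group, and there are $x,x'$ independent modulo $B$. The product $xx'$ both inverts and centralizes $B$, so $B$ is central of exponent $2$. Also $[x,x']=z$ for any such pair. Three independent elements would give $(xx'x'')^2=z^6=1$, which is impossible outside $B$. So $\gen{B,x}$ is abelian of index $2$, and $x'$ inverts it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unmark}]
We treat GRRs and DRRs together. Let $d=\rank(G)$. Add at most ten elements to $V$ to get a set $V'$ such that $\gen{V'}$ has at least $64$ elements and, if $G$ is neither abelian nor generalized dicyclic, neither is $\gen{V'}$. Six elements suffice for the first condition and four for the second, by Lemma~\ref{lem:witness}. By the existence results recalled in the introduction, every finitely generated subgroup containing $V'$ admits a DRR, and admits a GRR if $G$ does.

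\paragraph{The subgroup $H$}
For $F\subseteq S$ put $\delta(F)=\rank\gen{V',F}-\abs F$. We have $\delta(\emptyset)\le25$. If $\abs F\le256$, admissibility gives $d\le\rank\gen{V',F}+d-\abs F$, that is, $\delta(F)\ge0$. Starting from $F=\emptyset$, add at most nine elements of $S$ to $F$ whenever this decreases $\delta$. As $9\cdot26\le256$, this happens at most $25$ times. We end with $\abs F\le225$, and the subgroup $H=\gen{V',F}$ has rank at most $250$ and satisfies
\begin{equation}\label{eq:rank}
\rank\gen{H,F'}=\rank(H)+\abs{F'}\quad\text{for all }F'\subseteq S\setminus F\text{ with }\abs{F'}\le9.
\end{equation}
By Proposition~\ref{prop:known}, $H$ has a GRR (respectively a DRR) given by a set $T_H$ of size at most $\gamma=\gamma(250)$.

\paragraph{The generating set}
Since $\abs S\ge d-15$ and $d$ is large, we can choose $11\abs{T_H}$ disjoint triples in $S\setminus F$. Let $P$ be the family of their products, and let $Z$ be the family formed by $S\setminus F$ and $P$. We claim that
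\begin{equation}\label{eq:indep}
\text{no member of $Z$ lies in the subgroup generated by $H$ and two others.}
\end{equation}
Indeed, three members of $Z$ involve a set $F'\subseteq S\setminus F$ of size at most $9$. Each product among them has a factor that is not one of the other two members, and we exchange this factor for the product. We obtain $\abs{F'}$ elements, including our three, that generate $\gen{H,F'}$ together with $H$. By \eqref{eq:rank}, none of them is redundant.

Choose $h_p\in T_H$ for each $p\in P$, in such a way that every element of $T_H$ is chosen $11$ times. Let $E_p$ be a three-element subset of $H$ containing $1$ and $h_p$, and put
\[T=T_H\cup(S\setminus F)\cup\bigcup_{p\in P}E_pp.\]
This set generates $G$ and has at most $\abs S+34\gamma$ elements. Let $\A$ be the automorphism group of $\Cay(G,T)$ (respectively of $\dCay(G,T)$). In both cases $\A$ acts by automorphisms on $\Cay(G,T)$. Since $(S,V)$ is rigid, it suffices to show that $V$ is fixed and $S^\pm$ is invariant.

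\paragraph{The marks are fixed}
Say that $t\in T^\pm$ has \emph{type} $z\in Z$ if $t\in Hz^{\pm1}H$. By \eqref{eq:indep}, we have $T\cap H=T_H$, and every element of $T^\pm\setminus H$ has a unique type. At most six elements of $T^\pm$ have a given type.

The triangles containing the edge $\{1,t\}$ correspond to the factorizations $t=t't''$ with $t',t''\in T^\pm$. If $t$ has type $z$, then by \eqref{eq:indep} one of $t',t''$ has type $z$, and it differs from $t$. So this edge lies in at most $10$ triangles. For $h\in T_H$, on the other hand, the edge $\{1,h\}$ lies in the $11$ triangles $\{1,h,hp\}$ with $h_p=h$. Hence $T_H^\pm$ is invariant, and $\A$ permutes the left cosets of $H$. Every element of $\A_1$ restricts to an automorphism, fixing $1$, of the GRR (respectively the DRR) on $H$. So $H$ is fixed, and in particular $V$ and $F$ are.

\paragraph{The set $S^\pm$ is invariant}
Consider an edge $\{1,t\}$ with $t\in T\setminus H$. If $t=ep$ with $e\in E_p$, then $t$ has the three neighbours $eE_p^{-1}$ in $H$. If $t\in S\setminus F$, then $t^{\pm1}$ are the only elements of $T^\pm$ of that type, so each endpoint has at most two neighbours in the $H$-coset of the other. This distinguishes the edges labelled by $S\setminus F$ from all the other edges between distinct cosets. Thus $(S\setminus F)^\pm$ is invariant, and so is $S^\pm$. The theorem follows with $C_0=34\gamma(250)$.
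\end{proof}

\end{document}
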